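\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The uniform Duffin-Schaeffer inequality]
{A short proof of Li's equivalent form of the Duffin-Schaeffer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E_n$ be the set of points of $\mathbb{R}/\mathbb{Z}$ at distance less
than $\psi(n)/n$ from a reduced fraction with denominator $n$. Li proved that
the Duffin-Schaeffer conjecture is equivalent to the inequality
\[
\lambda\Big(\bigcup_{n=1}^{\infty}\E_n\Big)\geq
C\min\Big\{\sum_{n=1}^{\infty}\frac{\psi(n)\varphi(n)}{n},1\Big\},
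\]
with $C>0$ independent of the non-negative function $\psi$. We give a short
proof in which both implications come from the maps $x\mapsto2^kx$. It does
without the three tools of the original argument: a dilation inequality, an
estimate of Pollington and Vaughan, and Gallagher's zero-one law. The only
theorem it quotes is the Lebesgue density theorem, and it works in every
dimension.
\end{abstract}

\maketitle

\section{Introduction to the two conjectures}

The following notation is fixed once and for all:
\begin{itemize}
\item $\T=\mathbb{R}/\mathbb{Z}$, with Lebesgue measure $\lambda$,
\item $\|x\|$ is the distance from $x$ to the nearest integer,
\item $n,k$ are positive integers, and $\varphi$ is Euler's function,
\item $\psi,\theta,\rho$, with or without subscripts, are functions
$\mathbb{N}\to[0,\infty)$,
\item $\supp\psi=\{n:\psi(n)>0\}$.
\end{itemize}

\subsection{Duffin-Schaeffer conjecture and its uniform version}

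To a function $\psi$ we attach the sets
\[
\E_n(\psi)=\Big\{x\in\T:\Big\|x-\frac mn\Big\|<\frac{\psi(n)}{n}
\text{ for some integer $m$ coprime to $n$}\Big\},
\]
and we write
\[
S(\psi)=\sum_{n=1}^{\infty}\frac{\psi(n)\varphi(n)}{n},\quad
Z(\psi)=\bigcup_{n=1}^{\infty}\E_n(\psi),\quad
W(\psi)=\limsup_{n\to\infty}\E_n(\psi).
\]
The classical statement goes back to Duffin and Schaeffer (\cite{DS}).

\begin{Conjecture}\label{conj DS}
Every $\psi$ with $S(\psi)=\infty$ satisfies $\lambda(W(\psi))=1$.
\end{Conjecture}

On its face this says nothing about a function with $S(\psi)<\infty$. Li
(\cite[Conjecture 1.2]{Li}) put forward a statement that covers all
functions.

\begin{Conjecture}\label{conj Li}
For some absolute constant $C>0$, every $\psi$ satisfies
\begin{equation}\label{uniform}
\lambda(Z(\psi))\geq C\min\{S(\psi),1\}.
\end{equation}
\end{Conjecture}

Our aim is a simple proof of the main result of \cite{Li}, which is
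Theorem 1.3 there.

\begin{theorem}[Li]\label{main}
Conjecture \ref{conj DS} holds if and only if Conjecture \ref{conj Li} holds.
\end{theorem}

Koukoulopoulos and Maynard (\cite{KM}) have since proved Conjecture
\ref{conj DS}, and Hauke-Treuer, Vazquez and Walker (\cite{HVW}) have
shortened the proof. By Theorem \ref{main}, therefore, (\ref{uniform}) is
true. For $\psi\leq\frac12$ and $S(\psi)\geq1$ it also follows, by the
Cauchy-Schwarz inequality, from the deep second moment estimates in this line
of work (see \cite[Thm. 2]{ABH}). None of these results is used below.

\subsection{Comparison with earlier arguments}

Li's proof studies the infimum $A_N$ of $\lambda(Z(\psi))$ over the functions
with $S(\psi)\geq1$ and finite support in $[N,\infty)$. It has three steps.
\begin{itemize}
\item Conjecture \ref{conj DS} is equivalent to $\lim_NA_N>0$. This uses the
gluing of disjointly supported functions, and Gallagher's zero-one law
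$\lambda(W(\psi))\in\{0,1\}$ (\cite{Gallagher}).
\item $\lim_NA_N>0$ implies $A_1>0$. Here small denominators are handled by a
lower bound for $\lambda(\E_n(\psi))$ due to Pollington and Vaughan
(\cite{PV}).
\item The range $S(\psi)<1$ is reached through the dilation inequality
$\lambda(Z(t\psi))\leq t\lambda(Z(\psi))$ for $t\geq1$.
\end{itemize}

We keep Li's idea of gluing and add one observation. If the value $\theta(n)$
is moved from $n$ to $2^kn$ for every $n$, then $\lambda(Z)$ does not increase,
while $S$ loses at most a factor of $2$. So a finitely supported function has
as many disjointly supported copies as we like. Small denominators can be
moved away, and a small sum can be repeated. The numbers $A_N$ and the last
two steps are then no longer needed.

For the converse we borrow from Gallagher the use of affine maps that preserve
reduced denominators. His proof (see also the account in \cite{Nash}) uses
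three maps for each prime, their ergodic properties, Cassels' lemma on
shrinking the intervals of a limsup set (\cite[Lemma 9]{Cassels}), and a
separate number-theoretic argument when $\psi(n)/n\not\to0$. We need only the
prime $2$ and no condition on the size of $\psi$. Cassels' lemma is avoided
because the constant in (\ref{uniform}) is the same for $\psi$ and for
$2^{-k}\psi$. A different way around zero-one laws, based on
quasi-independence and equidistribution, is due to Beresnevich, Hauke and
Velani (\cite{BHV}).

The plan is as follows:
\begin{itemize}
\item Section \ref{prelim} records two standard facts about $\lambda$.
\item Section \ref{equiv} proves Theorem \ref{main} and its analogue on $\T^d$.
\item Section \ref{questions} mentions two questions left open by the method.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Affine maps}
Let $q\in\mathbb{N}$ and $c\in\T$. The map $x\mapsto qx+c$ of $\T$ stretches
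distances by a factor of at most $q$. The preimage of an arc consists of $q$
disjoint arcs, each $q$ times shorter. Hence for every measurable
$A\subset\T$,
\begin{equation}\label{preserve}
\lambda(\{x\in\T:qx+c\in A\})=\lambda(A).
\end{equation}

\subsection{Periodic sets}
The next lemma is the usual density argument for the ergodicity of such maps
(cf. \cite[Section 5]{Nash}).

\begin{lemma}\label{periodic}
Let $P_1,P_2,\ldots\subset\T$ be measurable sets with $P_k+2^{-k}=P_k$. If
$\lambda(\bigcap_kP_k)>0$, then $\lambda(P_k)\to1$.
\end{lemma}

\begin{proof}
By the Lebesgue density theorem, $A=\bigcap_kP_k$ has a point of density one.
Let $I_k$ be the half-open arc of length $2^{-k}$ centered at this point. Its
translates by multiples of $2^{-k}$ tile $\T$, so
\[
\lambda(P_k)=\frac{\lambda(P_k\cap I_k)}{\lambda(I_k)}
\geq\frac{\lambda(A\cap I_k)}{\lambda(I_k)}\to1.\qedhere
\]
\end{proof}

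\section{Equivalence of the two conjectures}\label{equiv}

\subsection{Proof of Theorem \ref{main}}\label{proof}
The two implications are independent of each other.

\medskip
\textsc{Claim 1}: If Conjecture \ref{conj Li} fails, then so does Conjecture
\ref{conj DS}.

\medskip
\textsc{Proof of Claim 1}: For each $k$ there is a function $\psi_k$ with
\[
\lambda(Z(\psi_k))<4^{-k}s_k,\qquad s_k=\min\{S(\psi_k),1\}\in(0,1].
\]
We may take $\psi_k$ finitely supported, since truncating it far enough out
does not increase $\lambda(Z(\psi_k))$ and changes $s_k$ arbitrarily little.
Form a list $\theta_1,\theta_2,\ldots$ by writing down each $\psi_k$ exactly
$\lceil1/s_k\rceil$ times. As $1\leq s_k\lceil1/s_k\rceil\leq2$, we have
\[
\sum_iS(\theta_i)=\infty,\qquad
\sum_i\lambda(Z(\theta_i))\leq2\sum_k4^{-k}=\frac23.
\]
Choose powers of two $q_1<q_2<\cdots$ growing so fast that the finite sets
$q_i\cdot\supp\theta_i$ are pairwise disjoint. Define
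\[
\psi(q_in)=\theta_i(n)\qquad(i\geq1,\ n\in\supp\theta_i),
\]
and let $\psi$ vanish elsewhere. Since
$\frac{\varphi(q_in)}{q_in}\geq\frac{\varphi(n)}{2n}$, we get
$S(\psi)=\infty$. On the other hand, an integer $m$ coprime to $q_in$ is
coprime to $n$, and
\[
\Big\|x-\frac{m}{q_in}\Big\|<\frac{\theta_i(n)}{q_in}
\quad\Longrightarrow\quad
\Big\|q_ix-\frac mn\Big\|<\frac{\theta_i(n)}{n}.
\]
Thus $Z(\psi)\subset\bigcup_i\{x:q_ix\in Z(\theta_i)\}$, and (\ref{preserve})
gives $\lambda(W(\psi))\leq\lambda(Z(\psi))\leq\frac23$. \qed

\medskip
\textsc{Claim 2}: Conjecture \ref{conj Li} implies Conjecture \ref{conj DS}.

\medskip
\textsc{Proof of Claim 2}: Since
$W(\psi)=\bigcap_NZ(\psi\mathbf{1}_{[N,\infty)})$, it is enough to show that
$\lambda(Z(\psi))=1$ for every $\psi$ with $S(\psi)=\infty$. For $j\geq0$ let
$\psi_j$ agree with $\psi$ on the odd multiples of $2^j$ and vanish elsewhere.

\smallskip
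Case 1: $S(\psi_j)=\infty$ for some $j$. Put
\[
P_k=\{x\in\T:2^kx+2^{-j}\in Z(\psi)\},
\]
so that $P_k+2^{-k}=P_k$. If $n=2^ju$ with $u$ odd and $(m,n)=1$, then the
fraction
\[
2^k\cdot\frac mn+\frac1{2^j}=\frac{2^km+u}{n}
\]
is reduced, because its numerator is odd and coprime to $u$. Hence
$Z(2^{-k}\psi_j)\subset P_k$. The sets $Z(2^{-k}\psi_j)$ decrease with $k$,
and by (\ref{uniform}) each has measure at least $C$. So
$\lambda(\bigcap_kP_k)\geq C$. Now (\ref{preserve}) and Lemma \ref{periodic}
give $\lambda(Z(\psi))=\lambda(P_k)\to1$.

\smallskip
Case 2: $S(\psi_j)<\infty$ for all $j$. Then $\rho_k=\sum_{j>k}\psi_j$ has
$S(\rho_k)=\infty$, so by (\ref{uniform}) the set
\[
P_k=\T\setminus Z(\rho_k)
\]
has measure at most $1-C$. If $2^{k+1}\mid n$ and $(m,n)=1$, then the fractions
\[
\frac mn\pm\frac1{2^k}=\frac{m\pm n/2^k}{n}
\]
are reduced, because every prime factor of $n$ divides $n/2^k$. Hence
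$P_k+2^{-k}=P_k$. By Lemma \ref{periodic} the set $\bigcap_kP_k$ must be null,
and it contains $\T\setminus Z(\psi)$. \qed

\medskip
Claims 1 and 2 together prove Theorem \ref{main}.

\begin{remark}
The abstract of \cite{Li} states both conjectures with
$\sum_n\lambda(\E_n(\psi))$ in place of $S(\psi)$. The same proof gives that
version too. The actual form of the summand was used at only two points, and
both remain valid.

(a) If $q$ is a power of two and $\psi(qn)=\theta(n)$, then
$\lambda(\E_{qn}(\psi))\geq\frac12\lambda(\E_n(\theta))$. Indeed, when
$(m,n)=1$, one of $m$ and $m-n$ is coprime to $qn$. So
$\{x:qx\in\E_n(\theta)\}$ is covered by $\E_{qn}(\psi)$ and
$\E_{qn}(\psi)+\frac1q$, and (\ref{preserve}) applies.

(b) We have $\lambda(\E_n(2^{-k}\psi))\geq2^{-k}\lambda(\E_n(\psi))$. Indeed,
$\lambda(\E_n(\psi))=\sum_g\min\{g,2\psi(n)/n\}$, where $g$ runs over the
lengths of the $\varphi(n)$ arcs into which the reduced fractions with
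denominator $n$ cut $\T$.
\end{remark}

\subsection{Higher-dimensional case}
Let $\lambda_d$ be Lebesgue measure on $\T^d$, and put
\[
S_d(\psi)=\sum_{n=1}^{\infty}\Big(\frac{\psi(n)\varphi(n)}{n}\Big)^d,\qquad
Z_d(\psi)=\bigcup_{n=1}^{\infty}\E_n(\psi)^d.
\]

\begin{theorem}\label{higher}
For each $d\geq1$ the following are equivalent:
\begin{itemize}
\item[(i)] $\lambda_d(\limsup_n\E_n(\psi)^d)=1$ for every $\psi$ with
$S_d(\psi)=\infty$;
\item[(ii)] for some $C_d>0$, every $\psi$ satisfies
$\lambda_d(Z_d(\psi))\geq C_d\min\{S_d(\psi),1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Repeat Section \ref{proof} with $S_d,Z_d,\lambda_d$, letting the affine maps
act on each coordinate. In Claim 1 we now have
$S_d(\psi)\geq2^{-d}\sum_iS_d(\theta_i)=\infty$. In Case 1 of Claim 2 we have
$S_d(2^{-k}\psi_j)=2^{-kd}S_d(\psi_j)=\infty$. In both cases of Claim 2 the set
$P_k$ is invariant under translation by $2^{-k}\mathbb{Z}^d$, and Lemma
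\ref{periodic} holds for such sets on taking $I_k$ to be a cube of side
$2^{-k}$. Nothing else changes.
\end{proof}

For $d\geq2$, statement (i) is a theorem of Pollington and Vaughan
(\cite{PV}). The argument of Claim 1 alone therefore yields (ii), which is
\cite[Thm. 3.2]{Li}, without the Vitali covering argument used there.

\section{Further questions}\label{questions}

Like Li's proof, ours argues by contradiction and gives no numerical value of
$C$. What is the largest constant admissible in (\ref{uniform})?

Li also states analogues of Theorem \ref{main} for $p$-adic numbers and for
formal Laurent series, which are not treated here. In the $p$-adic problem the
numerators are restricted to $[-n,n]$. This range grows when $n$ is replaced
by $qn$, so the inclusion in Claim 1 does not carry over directly. Is there
another way of copying a function that serves the same purpose?

\end{document}
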